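# Twice the Bennequin defect bounds the number of negative bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudolph proved that Seifert's algorithm turns a diagram without negative crossings into a quasipositive surface. I prove a version with no positivity hypothesis: every Seifert surface of Bennequin defect $d$ can be braided with at most $2d$ negative bands. The bound is optimal. Every value from $d$ to $2d$ occurs as the least number of negative bands, even for the unique minimal Seifert surface of a link; this disproves a conjecture of Ito and Kawamuro. I also show that a link is strongly quasipositive if it has a diagram whose negative crossings all lie on one overarc.

## 1. Introduction; statement of results

A *Seifert surface* is a compact oriented surface in $S^3$ without closed components; it need not be connected. A word in the embedded bands $\sigma_{i,j}^{\pm1}\in B_n$ determines a *braided* Seifert surface, made of $n$ parallel disks and one half-twisted band for each letter. Every Seifert surface $F$ is isotopic to a braided one [18]. Let $\nu(F)$ be the least number of negative bands in such a presentation. Thus $F$ is *quasipositive* exactly when $\nu(F)=0$, and its boundary is then *strongly quasipositive*.

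Let $\overline{sl}(L)$ be the maximal self-linking number of the oriented link $L$. Equivalently, it is the maximum of (exponent sum) $-$ (number of strings) over all braids with closure $L$. The *defect* of $F$ is
$$\delta(F):=\tfrac12\bigl(-\chi(F)-\overline{sl}(\partial F)\bigr).$$
It is non-negative by Bennequin's inequality [2]. Call $F$ *minimal* if its Euler characteristic is maximal among Seifert surfaces of $\partial F$, and let $\delta(L)$ be the defect of a minimal Seifert surface of $L$.

**Theorem.** (A) *For every Seifert surface $F$,*
$$\delta(F)\le\nu(F)\le2\delta(F).$$
(B) *Whenever $1\le d\le k\le 2d$, there is a non-split link with exactly one minimal Seifert surface $F$ up to isotopy, such that $\delta(F)=d$ and $\nu(F)=k$.*

So the pairs $(\delta,\nu)$ that occur are exactly those allowed by (A).

**Corollary 1.** *Every link $L$ bounds a minimal braided surface with at most $2\delta(L)$ negative bands. There is a link with $\delta(L)=1$ for which every word in the embedded bands with closure $L$ has at least two negative letters.*

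An *overarc* of a link diagram is an arc of the diagram that is the upper strand at every crossing it meets.

**Corollary 2.** *If all the negative crossings of an oriented diagram $\mathbf D$ lie on one overarc, then the link $L(\mathbf D)$ is strongly quasipositive.*

**Remarks.** (1) Let $S(\mathbf D)$ be the surface given by Seifert's algorithm. By Yamada's theorem [23],
$$\overline{sl}(L(\mathbf D))\ge(\text{writhe of }\mathbf D)-(\text{number of Seifert circles of }\mathbf D).\tag{$*$}$$
Hence $\delta(S(\mathbf D))$ is at most the number of negative crossings. For a positive diagram, (A) is therefore the theorem of Rudolph [20], obtained independently by Nakamura [17]. Feller, Lewark and Lobb [4] later determined which surfaces $S(\mathbf D)$ are quasipositive.

(2) The case $\delta(F)=0$ of (A) is the recent theorem of Iida and Suzuki [11], which is the closest earlier result. Lemma 2 below and its proof are theirs. I include the proof because I need it when the negative region has components other than annuli. Part (B) shows that their elimination of annuli has no analogue for pairs of pants.

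(3) Ito and Kawamuro conjectured that every link $L$ bounds a braided surface with exactly $\delta(L)$ negative bands, and they made a stronger conjecture for transverse links ([13, Conjecture 1]; see also [7, §1.2]). Corollary 1 disproves both, and proves the first up to the best possible constant factor. The surfaces in (B) are disconnected. For knots I have the bound (A) but no counterexample.

**Question.** Is there a knot with a minimal Seifert surface $F$ such that $\nu(F)>\delta(F)$?

(4) The links in Corollary 2 are the *weakly successively almost positive* links of Ito and Stoimenow [14]. They raise the question of Bennequin-sharpness and strong quasipositivity for these links, and defer it to a sequel that I have not seen. The corollary was known for one negative crossing [4] and for "good" successively almost positive diagrams [12], [14]. It does not follow formally from [11], since sharpness is what has to be proved. It fails for two overarcs, as the figure-eight knot shows. In its proof, erasing the overarc comes from Turaev's knotoids [22], and the overlapping Seifert disks generalize those of [4].

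## 2. Proof that twice the defect suffices

Contact structures are positive and cooriented. The tight structure on $S^3$ is unique up to isotopy [3], so any tight structure may serve as the standard one, and I shall often move the contact structure instead of the surface.

I use the basic theory of convex surfaces [5], [8]. Write $\Gamma$ for the dividing set and $R_\pm$ for the positive and negative regions. Any foliation divided by $\Gamma$ can be made the characteristic foliation (*flexibility*). A graph without free ends, transverse to $\Gamma$, can be made Legendrian if each component of the complement of its union with $\Gamma$ is adjacent to $\Gamma$ (*Legendrian realization*). Along a Legendrian curve, the contact planes make one left half-turn relative to the surface for each point of $\Gamma$. In a tight manifold, no dividing curve bounds a disk on a surface other than a sphere.

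The *ribbon* of a Legendrian graph is a thin surface that has the graph as a spine and is tangent to the contact planes along it. Its boundary is transverse, with self-linking number $-\chi$. Up to isotopy, the ribbons in $S^3$ are exactly the quasipositive surfaces [1, §2].

**Lemma 1.** *Suppose $F$ is obtained from a ribbon by inserting $k$ full twists along edges, each raising the framing by one. Then $\nu(F)\le k$.*

*Proof.* Baader and Ishikawa [1, Lemma 2.8] approximate the front of the graph by a fence diagram, whose horizontal segments are the disks and whose vertical segments are the positive bands of a braided surface. That surface is isotopic to the ribbon, with the fence going to the graph. Steps can be added to the approximation at will [1, §4], so each edge may be assumed to contain at least $k$ vertical segments. Making a positive band negative inserts one twist of the stated kind. ∎

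In the rest of this section, a convex Seifert surface is understood to have Legendrian boundary, each component of which meets $\Gamma$. A component of $R_-$ is *interior* if it misses $\partial F$.

**Lemma 2** (Iida–Suzuki). *Let $F$ be convex in a tight $S^3$, and let $A$ be an interior annular component of $R_-$. Then there is a tight structure on $S^3$ for which $F$ is convex with dividing set $\Gamma\setminus\partial A$.*

*Proof.* Suppose first that every component of $R_+$ adjacent to $A$ is also adjacent to $\Gamma\setminus\partial A$. Enlarge $A=\{|s|\le\frac12\}\times S^1$ to $B=\{|s|\le\frac54\}\times S^1$. The form $-\sin(\pi s)\,d\theta$ on $B$ extends to a $1$-form on $F$ whose foliation is divided by $\Gamma$. Indeed, each component of $R_+\setminus B$ has some boundary on $\Gamma$, so Stokes' theorem gives no obstruction. By flexibility we may assume that the contact form is
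$$-\sin(\pi s)\,d\theta-\cos(\pi s)\,dt$$
on a solid torus $V=\Delta\times S^1$. Here $\Delta$ is a thin disk in the $(s,t)$-plane, and $V\cap F=B=\{t=0\}$.

An $S^1$-invariant contact structure on $V$ has a *chord diagram*, namely the set in $\Delta$ over which the circles are Legendrian. Ours consists of three parallel chords, $s=-1,0,1$. Consider the two diagrams with the same endpoints that have a cap above $t=0$, a cup below it, and one chord crossing it once. Each is the diagram of an invariant structure that agrees with ours near $\partial V$.

I use the following facts about the contact class in sutured Floer homology over $\mathbb F_2$ [9], [10].

- The class vanishes for overtwisted structures, and is non-zero for the standard ball.
- The classes of these three structures on $V$ sum to zero.
- The contact structure on $S^3\setminus(V\cup\text{a small ball})$ induces a linear map sending the class of each structure on $V$ to the class of the glued structure.

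The original structure has non-zero class. Hence at least one of the two replacements has non-zero class, and so gives a tight $S^3$.

After that replacement, the foliation of $B$ is defined by a form $b(s)\,ds+u(s)\,d\theta$. This form is unchanged near $\partial B$, and $u$ has a single, simple zero. Multiplying by a positive function of $s$ that equals $1$ near $\partial B$, we can arrange $u'>0$. All of $B$ then belongs to the positive region, and the foliation of $F$ is divided by $\Gamma\setminus\partial A$.

Now suppose the assumption fails. Since $F$ has no closed component, it fails on just one side of $A$, for a component $Q$ of $R_+$ with a single boundary circle. As $Q$ is not a disk, it contains a non-separating curve. Legendrian realize this curve and fold along it [8, I, §5.3], creating a new annulus $A'$ of $R_-$ inside $Q$. The first case now removes $A$, and after that it removes $A'$. ∎

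*Proof of* (A). A braided surface with $k$ negative bands has a boundary braid of self-linking number $-\chi-2k$. Hence $\delta\le\nu$.

For the other inequality, make $\partial F$ Legendrian with $tb-rot=\overline{sl}(\partial F)$. Negative stabilization preserves $tb-rot$, so we may suppose that every boundary component twists negatively relative to $F$. Make $F$ convex.

For a component $R$ of $R_-$, let $m(R)$ be the number of arcs of $R\cap\partial F$, and put $d(R):=m(R)-\chi(R)$. With $m=\sum m(R)$ we have
$$tb=-m,\qquad rot=\chi(R_+)-\chi(R_-),\qquad\chi(F)=\chi(R_+)+\chi(R_-)-m.$$
Therefore $\sum d(R)=\delta(F)$. No interior component is a disk, so every $d(R)\ge0$. Remove all interior annuli by Lemma 2; this leaves the sum unchanged. Every remaining interior component has $d(R)\ge1$, so there are at most $\delta(F)$ of them. Set aside any disk components of $F$, which need no bands.

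Cut each non-interior component $R$, along $d(R)$ arcs with ends on $\Gamma$, into disks that each meet $\partial F$ in one arc. Cut each interior component along $d(R)+1$ such arcs into a single disk. At most $2\delta(F)$ arcs have been used.

Join these arcs to a spine of $R_+$. The complement of the resulting graph is a collar of $\partial F$ together with some open disks. Delete edges until the disks have merged with the collar, and prune free ends. What remains is a spine $G$ of $F$, with vertices in $R_+$, which crosses $R_-$ at most $2\delta(F)$ times.

Every component of $\partial F$ meets $\Gamma$, so $G$ can be Legendrian realized. At each crossing of $R_-$, the contact planes make one full left turn relative to $F$. Hence $F$ is obtained from the ribbon of $G$ by at most $2\delta(F)$ twists of the kind in Lemma 1. ∎

## 3. Proof that the bound cannot be improved

The main task is to find one surface with $\delta=1$ and $\nu=2$. If there were none, a certain modification could be repeated in arbitrarily many parallel layers of $S^3$, and I show that this is impossible. Three known results are needed. In the first two, $Z$ is a closed surface of genus at least $2$.

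**(i)** A tight structure on $Z\times S^1$ is isotopic to an $S^1$-invariant one if it has a Legendrian fiber whose contact framing is the product framing ([6, §4], [8, II]).

**(ii)** Consider a tight $\mathbb R$-invariant structure on $Z\times\mathbb R$ with dividing set $\Gamma'$, and a simple closed curve $c\subset Z$. A Legendrian curve isotopic to $c\times\{0\}$ has twisting at most $-\frac12 i(c,\Gamma')$ relative to the framing given by $Z$, where $i$ is geometric intersection number. This is Giroux's semi-local Bennequin inequality [6, §4.D].

**(iii)** An incompressible subsurface of a quasipositive surface is quasipositive [19].

### A convex surface

Let $\xi$ be the standard structure. Take a ribbon $P_0$ that is a pair of pants, with boundary circles $\gamma_1,\gamma_2,\gamma_3$. Near $P_0$ the contact form is $dt+\lambda$, with $d\lambda>0$ on $P_0$ and $\lambda>0$ on $\partial P_0$.

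Take four horizontal copies of $P_0$, numbered from the bottom, and join them by six folded annuli as follows.

- Along each of $\gamma_2$ and $\gamma_3$, join sheet 1 to sheet 2, and sheet 3 to sheet 4.
- Along $\gamma_1$, join sheet 2 to sheet 3 and, outside that fold, sheet 1 to sheet 4.

Orient this closed surface so that sheets 1 and 3 project positively. The sign of $d\lambda$ shows that it is convex. Its dividing set consists of the middle circles of the folds, and sheets 1 and 3 form $R_+$.

Attach a contact $1$-handle along a Legendrian arc running from the dividing curve between sheets 1 and 4 to one between sheets 3 and 4. This adds a strip joining sheets 1 and 3, and adds a strip to sheet 4. The result is a closed convex surface $Z$, with dividing set $\Gamma$, such that
$$R_+=Q,\quad R_-=P\sqcup P',\qquad\chi(Q)=-3,\quad\chi(P)=-1,\quad\chi(P')=-2.$$
Here $Q$ is connected and planar, and $P$ (sheet 2) is a pair of pants.

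Join spines of $Q$, $P$ and $P'$ by arcs across the components of $\Gamma$. This gives a graph $G$ whose faces are disks, each meeting $\Gamma$ in one arc. Make $G$ Legendrian, choose a point $p\in G\cap\partial P'$, and fix an $\mathbb R$-invariant neighborhood $Z\times\mathbb R\subset S^3$. The line $\{p\}\times\mathbb R$ is Legendrian. Put
$$K_n:=(Z\times\{0,\dots,n\})\cup(\{p\}\times[0,n]),\qquad G_n:=(G\times\{0,\dots,n\})\cup(\{p\}\times[0,n]),$$
and let $E_n$ be a thin ribbon of the Legendrian graph $G_n$.

Let $\Sigma$ be $Q\cup P$ with a thin collar of its boundary removed, so that $p\notin\Sigma$ and $\chi(\Sigma)=-4$. Its boundary is transversely isotopic to the boundary of $-P'$, a surface with only a positive region. So $\partial\Sigma$ has self-linking number $-\chi(P')=2$, which is maximal by Bennequin's inequality. Thus $\delta(\Sigma)=1$, and in particular $\Sigma$ is not quasipositive.

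Call a simple closed curve $c\subset\Sigma$ *crossing* if it has non-zero algebraic intersection with some component of $\partial P$. Write $N(c)$ for an annular neighborhood of $c$ in $\Sigma$. Call a sequence $c_1,\dots,c_n$ of crossing curves *admissible* if the surface
$$W(c_1,\dots,c_n):=E_n\sqcup\bigsqcup_{j=1}^nN(c_j)\times\{j-\tfrac12\}$$
is quasipositive. The empty sequence is admissible.

**Lemma 3.** *If $c_1,\dots,c_n$ is admissible, then there is a tight structure $\xi'$ on $S^3$ that equals $\xi$ near $K_n$ and for which each $N(c_j)\times\{j-\frac12\}$ is a ribbon.*

*Proof.* Choose a tight $\xi'$ for which $W(c_1,\dots,c_n)$ is a ribbon. Then $E_n$ is a ribbon for both $\xi$ and $\xi'$. In either structure it has a thin handlebody neighborhood with convex boundary and dividing set $\partial E_n$. Such a handlebody is cut into a ball by disks that meet the dividing set twice, so it carries only one tight structure with this boundary. After an isotopy supported near $E_n$, we therefore have $\xi'=\xi$ near $G_n$.

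The rest of $K_n$ consists of the faces of the copies of $G$. Each face is a disk with Legendrian boundary of twisting $-1$. Perturb it, away from its boundary, to be $\xi'$-convex. By tightness its dividing set is a single arc, as it is for $\xi$. Flexibility then gives an isotopy, supported near the face, after which the two structures agree near it. None of these isotopies meets the annuli. ∎

**Lemma 4.** *The lengths of admissible sequences are bounded.*

*Proof.* Let $c_1,\dots,c_n$ be admissible, take $\xi'$ from Lemma 3, and put $M_j:=(Z\times[0,j],\xi')$ for $1\le j\le n$. The set $\partial M_j\cup(\{p\}\times[0,j])$ has a standard neighborhood, consisting of two invariant collars joined by a contact $1$-handle. Its complement is a handlebody with convex boundary, whose dividing set depends neither on $j$ nor on the sequence.

A handlebody with given convex boundary carries only finitely many tight structures, up to isotopy relative to the boundary. To see this, cut it into a ball along convex disks, each of which has finitely many possible dividing sets. So if $n$ exceeds a fixed bound, there are $i<j$ and a contactomorphism $M_i\to M_j$ that is a translation near the top boundary.

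Let $\eta$ be the layer $(Z\times[i,j],\xi')$. Placing $\eta$ on top of $M_i$ gives $M_i$ again. By iteration, a stack of any number of copies of $\eta$ embeds in $M_i$, and so is tight. Gluing the two ends of $\eta$ therefore gives a structure $\zeta$ on $Z\times S^1$ whose lift to $Z\times\mathbb R$ is tight. In particular $\zeta$ is tight.

The fiber over $p$ is Legendrian with the product framing. By (i), $\zeta$ is isotopic to an invariant structure; let $\Gamma'\subset Z$ be its dividing set. No component of $\Gamma'$ bounds a disk. The Euler class of $\zeta$ takes the value $\chi(R_+)-\chi(R_-)=0$ on $Z$, and $\chi(Z)=-6$. So the positive and negative regions of $\Gamma'$ each have Euler characteristic $-3$. It follows that
$$\text{every component of }Z\setminus\Gamma'\text{ has }\chi\ge-3.\tag{$**$}$$

In the lift of $\zeta$, the curve $c_j$ has a Legendrian representative of twisting $0$, namely the core of its ribbon. So does every essential simple closed curve in $Q$, including the boundary-parallel ones. Indeed, since $Q$ is planar, such a curve can be Legendrian realized on $Z\times\{i\}$. By (ii), all these curves have geometric intersection number $0$ with $\Gamma'$.

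We may therefore isotope $\Gamma'$ off $\partial Q$. Its components in $Q$ are then boundary-parallel, and so are those in the pair of pants $P$. Let $\gamma$ be a component of $\partial P$ that $c_j$ meets algebraically. No component of $\Gamma'$ is parallel to $\gamma$, since $i(c_j,\Gamma')=0$. Thus, up to isotopy, one component of $Z\setminus\Gamma'$ contains $Q$ and $P$ glued along $\gamma$. That component has $\chi\le-4$, contradicting $(**)$. ∎

Self-linking number is a relative Euler number, so it is additive over the components of a Seifert surface with transverse boundary. Also, a union of components of a braided surface is braided. Consequently
$$\delta(F\sqcup F')\ge\delta(F)+\delta(F'),\qquad\nu(F\sqcup F')\ge\nu(F)+\nu(F')\tag{$***$}$$
for any disjoint Seifert surfaces $F$ and $F'$, however they are linked.

**Lemma 5.** *There is a Seifert surface $F_0$ without disk components such that $\delta(F_0)=1$ and $\nu(F_0)=2$.*

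*Proof.* Take an admissible sequence $c_1,\dots,c_n$ of maximal length, and put
$$F_0:=E_{n+1}\sqcup\bigsqcup_{j=1}^nN(c_j)\times\{j-\tfrac12\}\ \sqcup\ \Sigma\times\{n+\tfrac12\}.$$

The structure $\xi'$ of Lemma 3 equals $\xi$ on some $Z\times[n-\varepsilon,n+\varepsilon]$. Compress the layer $Z\times[n,n+1]$ into $Z\times[n,n+\varepsilon/2]$. Since $\xi$ is $\mathbb R$-invariant, this moves $G_{n+1}$ through $\xi$-Legendrian graphs, and we carry its ribbon along. In the final position, every component of $F_0$ other than $\Sigma$ is a $\xi'$-ribbon, and $\partial\Sigma$ is transverse with self-linking number $-\chi(\Sigma)-2$. Hence $\delta(F_0)\le1$.

Suppose $F_0$ can be braided with at most one negative band. Since $\Sigma$ is not quasipositive, there is such a band and it lies in $\Sigma$. Deleting it shows that $F_0$ becomes quasipositive when cut along some arc $a\subset\Sigma$.

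Intersection with the three components of $\partial P$ defines a homomorphism $H_1(\Sigma)\to\mathbb Z^3$. It has rank $2$, because $P$ and $Q$ are both connected. The image of $H_1(\Sigma\setminus a)$ has corank at most $1$ in $H_1(\Sigma)$, and is generated by simple closed curves. So $\Sigma\setminus a$ contains a crossing curve $c_{n+1}$. By (iii), the sequence $c_1,\dots,c_{n+1}$ is admissible, contrary to maximality.

Thus $\nu(F_0)\ge2$, and (A) gives both equalities. ∎

The surface $F_0$ is not minimal. The next lemma corrects this.

**Lemma 6.** *Let $F$ be a Seifert surface without disk components. There is a knot $J\subset S^3\setminus F$ such that, for every thin annulus $A$ with core $J$, the link $L=\partial(F\sqcup A)$ is non-split and has $F\sqcup A$ as its only minimal Seifert surface, up to isotopy.*

*Proof.* Let $U$ be a regular neighborhood of $F$, with $F$ in its interior. Choose a Heegaard splitting $S^3=H\cup H'$ of genus at least $2$ such that $U\subset\operatorname{Int}H$ and $H\setminus\operatorname{Int}U$ is a non-trivial compression body.

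In every genus at least $2$, there are knots in $S^3$ whose exteriors have splittings of that genus and of arbitrarily large distance [15, Theorem 3.1]. By Waldhausen's uniqueness theorem for splittings of $S^3$, we can therefore choose a core $J$ of $H'$ such that the induced splitting of the exterior of $J$ has distance greater than $2-\chi(F)$. Removing $U$ only shrinks the set of compressing disks on one side. So
$$X:=S^3\setminus\operatorname{Int}(U\cup N(J))$$
also has a splitting of distance greater than $2-\chi(F)\ge2$. In particular, $X$ is irreducible and has incompressible boundary.

By Scharlemann's theorem [21], a connected, properly embedded, incompressible surface $Y$ that is not boundary-parallel bounds the distance by $2-\chi(Y)$. Hence every connected incompressible surface in $X$ with $\chi\ge\chi(F)$ is boundary-parallel.

Let $F_i$ be the components of $F\sqcup A$, and let $U_i$ be the corresponding components of $U\cup N(J)$. Cutting $U_i\setminus L$ along $F_i$ gives a collar of $\partial U_i$, in which both copies of $F_i$ are incompressible. So $U_i\setminus L$ is irreducible, and $\partial U_i$ is incompressible in it. It follows that $L$ is non-split and that $\partial X$ is incompressible in $S^3\setminus L$.

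Let $F'$ be a minimal Seifert surface of $L$. It is incompressible and has no disk components. Isotope it to meet $\partial X$ in as few curves as possible. Each component of $F'\cap X$ is then incompressible, with $\chi\ge\chi(F')\ge\chi(F)$, and so is boundary-parallel. An outermost component could be pushed out of $X$. Hence $F'\cap X=\varnothing$.

Put $F_i':=F'\cap U_i$. The retraction $U_i\to F_i$ restricts to a map $F_i'\to F_i$ of degree one that is the identity on the boundary. So $F_i'$ is connected, the map is surjective on $\pi_1$, and $\chi(F_i')\le\chi(F_i)$. By minimality, equality holds. Since finitely generated free groups are Hopfian, $\pi_1(F'_i)\to\pi_1(U_i)$ is an isomorphism.

Cut $U_i$ into a ball by disks, each meeting $F_i$ in one arc. Such a disk meets $F'_i$ in one arc and some circles. Each circle is null-homotopic in $U_i$, hence in $F_i'$, hence in $S^3\setminus L$. It cannot surround the arc, because it would then be parallel to an essential curve of $\partial U_i$. So the circles can be removed by isotopy, and the arcs can be made to agree with those of $F_i$.

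The ball meets $L$ in a trivial tangle. What remains of $F_i'$ in the ball is a disk with the same boundary as what remains of $F_i$. The two disks cannot twist differently about the strands, whose meridians freely generate the group of the tangle. By irreducibility they are isotopic. ∎

*Proof of* (B). The flat unknotted annulus, given by the word $\sigma_1\sigma_1^{-1}$, has $\delta=\nu=1$. Let $F_1$ be the split union of $k-d$ copies of $F_0$ and $2d-k$ flat annuli. By $(***)$, $\delta(F_1)=d$ and $\nu(F_1)=k$. Take $J$ from Lemma 6 for $F_1$, and put $F:=F_1\sqcup A$. By $(***)$ again, $\delta(F)\ge d$ and $\nu(F)\ge k$.

There is a tight structure in which $\partial F_1$ is transverse with maximal self-linking number. There is another in which $F_1$ is a ribbon with $k$ twists inserted, as one sees by making the negative bands positive. In either structure, $J$ can be made Legendrian in the complement of $F_1$, and then stabilized. So if the framing of $A$ is sufficiently negative, $A$ can be taken to be a ribbon in each. The first structure gives $\delta(F)\le d$. The second gives $\nu(F)\le k$, by Lemma 1. ∎

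## 4. Proofs of the corollaries

*Proof of Corollary 1.* For the first statement, apply (A) to a minimal Seifert surface.

For the second, take the link $L$ of (B) with $d=1$ and $k=2$. Suppose a word with at most one negative letter has closure $L$, and let $F'$ be its braided surface. Then $\delta(F')\le1=\delta(L)$, so $F'$ is minimal. By uniqueness $\nu(F')=2$, a contradiction. ∎

*Proof of Corollary 2.* Work on $S^2$ and erase the overarc. There remains a diagram with $c$ crossings, all positive, and with one open strand, running from a point $t$ to a point $h$. The link $L=L(\mathbf D)$ is recovered by joining $h$ to $t$ along any simple arc that passes over everything. I shall construct a diagram that bounds $\overline{sl}(L)$ from below and a surface that meets this bound.

Smooth the $c$ crossings, obtaining $s$ oriented circles and one oriented arc. At each former crossing draw a short *rung*, directed from the right-hand strand to the left-hand strand. Since the crossing is positive, a directed path through the rung follows the former under-strand. Let $\Theta$ be the resulting directed plane graph.

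Consider paths starting at $h$ that cross rungs only from the rung's left to its right. The *cost* of such a path is the number of times it crosses the other edges of $\Theta$ from their right to their left. For a face $f$, let $\ell(f)$ be the least cost of reaching $f$. This is finite, since rungs can be avoided. Let $n$ be the value of $\ell$ on the face containing $t$.

*The diagram.* Close up along a path of cost $n$ that visits no face twice. Where the path crosses a rung, it runs parallel to the two strands, and the three form the braid $\sigma_2\sigma_1\sigma_2^{-1}$. This contributes $1$ to the writhe and smooths to three parallel strands. Elsewhere the path makes $n$ negative crossings and, say, $q$ positive ones.

The new diagram has writhe $c+q-n$. It has at most $s+1+q+n$ Seifert circles, because each of the last $q+n$ smoothings changes the number of curves by one. By $(*)$,
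$$\overline{sl}(L)\ge c-s-1-2n.$$

*The surface.* Let $0\le j<n$. Crossing any edge from left to right is free. So the union of the faces with $\ell\le j$ lies to the right of every edge of its frontier. That frontier is therefore a disjoint union of directed cycles, one of which, $C_j$, separates $h$ from $t$.

Across an edge other than a rung, $\ell$ changes by at most $1$, so no such edge lies on two of the $C_j$. Each trivalent vertex has either a unique incoming edge or a unique outgoing edge, and that edge is not a rung. Hence the $C_j$ are disjoint.

The rungs on the left of a Seifert circle all point away from it, and those on its right all point toward it. So a directed cycle that meets one of the $s$ circles is equal to that circle. None of these circles separates $h$ from $t$, since the arc joins them. Thus the $C_j$ miss the $s$ circles, and each $C_j$ contains a rung.

Restore the $r\ge n$ crossings whose rungs lie on the $C_j$. We now see the $n$ disjoint circles $C_j$ passing under a family of disjoint curves. That family consists of an arc from $t$ to $h$ and at least $s$ circles.

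Span the $C_j$ by disjoint disks below the sphere. Span the other circles, and the arc closed up by its overpass, by disjoint disks above the sphere. Attach half-twisted bands at the remaining $c-r$ crossings. This gives a Seifert surface $F$ of $L$ with
$$-\chi(F)\le(c-r)-(n+s+1)\le c-s-1-2n\le\overline{sl}(L).$$
So $\delta(F)=0$, and $F$ is quasipositive by (A). ∎
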